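\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{microtype,amssymb,geometry,enumitem,booktabs,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sim}{\operatorname{Sim}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Radiation feedback and persistent shape dynamics]
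{Radiation feedback and persistent shape dynamics:
a short proof for the five-dimensional energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Holmer and Shen showed that fixed-profile soliton resolution fails
for the focusing energy-critical wave equation in five dimensions: the
core of a bounded solution can change shape forever within one conformal
class. We give a short proof of their theorem. We prescribe the path of
the core and let incoming radiation cancel the whole low-frequency force
on the zero modes, whatever its origin. One application of Schauder's
theorem on the full time axis then gives the solution. The argument uses
no decay rates, no separate analysis of unstable modes and no full
conformal nondegeneracy. It shows that every small path with small total
acceleration is followed by a solution.
\end{abstract}
\maketitle
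\tableofcontents

\section{Introduction}\label{sec:intro}
We give a short proof of the theorem of Chen, Holmer and Shen \cite{CHS}
that fixed-profile soliton resolution fails for
\begin{equation}\label{nlw}
 u_{tt}-\Delta u=f(u),\qquad f(u)=|u|^{\frac43}u,\qquad
 (t,x)\in\R\times\R^5 .
\end{equation}
Let $\cH=\dot H^1(\R^5)\times L^2(\R^5)$ and $\vec u=(u,u_t)$. A real
function $u$ is an \emph{energy solution} on an interval $I$ if
$\vec u\in C(I;\cH)$, $u\in L^{7/3}_{\rm loc}(I;L^{14/3})$ and Duhamel's
formula holds. A \emph{free wave} is a finite-energy solution of
$v_{tt}=\Delta v$.

The conformal group of $\Sph^5$ acts, through stereographic projection,
on the solutions $Q\in\dot H^1$ of $-\Delta Q=f(Q)$. Its subgroup $\Sim$
of Euclidean similarities also acts isometrically on $\cH$, by
\[
 \cT_{\mu,a,O}(h_0,h_1)(a+\mu Ox)
 =\bigl(\mu^{-\frac32}h_0(x),\mu^{-\frac52}h_1(x)\bigr),
 \qquad \mu>0,\ a\in\R^5,\ O\in O(5).
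\]
We say that $u$ has a \emph{fixed-profile representation} on a sequence
$t_n\to\infty$ if there are a free wave $\widetilde v$ and nonzero pairs
$F_1,\dots,F_M\in\cH$ such that
\begin{equation}\label{representation}
 \vec u(t_n)=\vec{\widetilde v}(t_n)
 +\sum_{j=1}^{J_n}\cT_{j,n}F_{i(j,n)}+o_{\cH}(1),\qquad \sup_nJ_n<\infty,
\end{equation}
where the scales and centers of the $\cT_{j,n}\in\Sim$ satisfy
\begin{equation}\label{orthogonality}
 \frac{\mu_{j,n}}{\mu_{k,n}}+\frac{\mu_{k,n}}{\mu_{j,n}}
 +\frac{|a_{j,n}-a_{k,n}|}{\sqrt{\mu_{j,n}\mu_{k,n}}}\longrightarrow\infty
 \qquad(j\ne k).
\end{equation}
The fixed-profile conjecture of Duyckaerts, Kenig and Merle, as recalled
in \cite[Section~1]{CHS}, predicts such a representation on every
sequence for a forward-global solution bounded in $\cH$, with the $F_i$
equal to data of traveling waves. The following is
\cite[Theorem~1.1]{CHS}.

\begin{theorem}[Main Theorem]\label{thm:main}
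One can choose a sign-changing stationary solution $Q_*$, a $C^2$ local
chart $q_\xi$, $\xi\in\R^{15}$, of its conformal orbit with $q_0=Q_*$,
and a unit vector $e\in\R^{15}$ so that the following holds for all small
$d>0$. There are a nonradial energy solution $u$ of \eqref{nlw} on
$[0,\infty)$, a $C^1$ curve $\xi(t)$ and a free wave $v_L$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\sup_{t\ge0}\|\vec u(t)-(Q_*,0)\|_{\cH}+\|\xi\|_\infty\lesssim d$,
and
\[
 \|\vec u(t)-(q_{\xi(t)},0)-\vec v_L(t)\|_{\cH}\longrightarrow0
 \qquad(t\to\infty).
\]
\item The set $\Omega$ of $\dot H^1$ limits of $q_{\xi(t_n)}$, over all
sequences $t_n\to\infty$, contains $Q_*$ and $q_{de}$, and
$\dist_{\dot H^1}(q_{de},\Sim\cdot Q_*)\gtrsim d$.
\item $\Omega$ is a compact connected subset of the conformal orbit of
$Q_*$, and it meets a continuum of similarity classes.
\item On some sequence $t_n\to\infty$, $u$ has no fixed-profile
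representation. Thus $u$ violates the fixed-profile conjecture.
\end{enumerate}
\end{theorem}

\begin{remark}[Other limit sets]\label{rem:sets}
The proof gives $\Omega=\{q_{se}:0\le s\le d\}$. By
Proposition~\ref{prop:path} below, the segment can be replaced by any
nonempty compact connected set $\Gamma$ in a small ball about
$0\in\R^{15}$. Choose $\xi_n\in\Gamma$, accumulating at every point of
$\Gamma$, with $|\xi_{n+1}-\xi_n|\to0$. Traverse the segment
$[\xi_n,\xi_{n+1}]$ from rest to rest in time $T_n$. The total
acceleration is $O(\sum T_n^{-1})$, which can be made as small as we wish.
\end{remark}

\subsection{Related results and the role of the radiation}
Duyckaerts, Jia, Kenig and Merle \cite{DJKM} proved resolution along one
sequence of times. Theorem~\ref{thm:main} shows that the profiles can
depend on the sequence. We know of no proof of it other than that of
\cite{CHS}. Its authors have also constructed three-dimensional
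counterexamples \cite{CHS3,CHSK}. In dimension three they realize
prescribed polygons \cite[Proposition~2.2]{CHS3} and arcs of stationary
states transverse to the conformal orbits \cite[Proposition~2.6]{CHSC}.

Several ideas below come from \cite{CHS}: the use of an
$O(3)\times O(3)$-invariant state, the quadratic push of high-frequency
radiation on the zero modes, its description by line integrals, the
kernel \eqref{H-kernel}, and the dimension count which gives $e$.
Invariant states of this kind go back to Ding \cite{Ding} and to
Fern\'andez and Petean \cite{FP}. Their nondegeneracy among invariant
functions is due to Neves and Pistoia \cite[Theorem~B]{NP}.
Appendix~\ref{app} reproves the case we need by the comparison method of
Kwong \cite{Kwong}, with a test function that requires no preliminary
information on the profile.

What changes is the use of the radiation. In \cite{CHS}, two impulses act
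on each of a sequence of geometrically growing intervals. One must then
prove that earlier waves have decayed below the size of the current
impulses. Here the radiation acts at all times and cancels whatever force
is present. The energy needed to cancel a force is comparable to its
$L^1$ norm in time, so translation-invariant estimates suffice. Slow
motion along steady states is familiar in control theory \cite{CT}, as is
the use of quadratic terms to reach linearly uncontrollable directions
\cite[Chapter~8]{Coron}. Canceling an error by the mean square of fast
oscillations, with square-root amplitudes, is the device of Nash
\cite{Nash} and of De Lellis and Sz\'ekelyhidi \cite{DLS}.

We use no result of \cite{CHS}. The analytic results we quote are
classical facts about the free wave equation and short-range potentials,
stated in Section~\ref{sec:free}. We do not address the other results of
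\cite{CHS}, such as the one-core theorem and the size of $v_L$.

\subsection{Outline of the proof}
We fix a slow path $\zeta(t)$ and look for $u=q_{\zeta(t)}+w$, with $w$
locally square integrable over all of time. There are four steps.

\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0.6ex]
\item\textbf{Forces in every direction.}
Line integrals of $f''(Q_*)$ times any nonzero kernel element take both
signs (Section~\ref{sec:geometry}). This covers the whole kernel, so we
never need to identify it.

\item\textbf{A modified linear equation.}
We add a finite-rank term acting only at low time frequencies. The
linearized equation can then be inverted by Fourier transform in $t$
(Section~\ref{sec:linear}). Only real frequencies occur, so negative
eigenvalues play no role.

\item\textbf{Realization of a given force.}
Every slowly varying $g\in L^1_t$ is, up to a small relative error, the
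low-frequency quadratic force of an explicit free wave
(Section~\ref{sec:beams}).

\item\textbf{Feedback.}
We choose $g$ and $w$ together so that the total force has no low
frequencies. The added term then vanishes and $u$ solves \eqref{nlw}
(Section~\ref{sec:nonlinear}).
\end{enumerate}
Table~\ref{tab} compares the two proofs.

\begin{table}[!htbp]
\caption{Parts of the original proof and their replacements.}\label{tab}
\centering
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.55\textwidth}
>{\raggedright\arraybackslash}p{0.39\textwidth}@{}}
\toprule
\textbf{In \cite{CHS}}&\textbf{Here}\\
\midrule
Full nondegeneracy and spectral bounds (Appendix~C)
 &Invariant sector only (Lemma~\ref{lem:radial})\\[2pt]
Projected Green estimate (Sections~4.1--4.4)
 &Fredholm alternative (Lemma~\ref{lem:inverse})\\[2pt]
Decay of earlier forcing, monopole correction, old and current responses
(Sections~4.5, 6.3, 6.4)&Not needed\\[2pt]
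Packet trains and the two-moment map (Section~5)
 &One free wave (Lemma~\ref{lem:control})\\[2pt]
Contraction, endpoint map and limit of finite intervals
(Sections~6.2, 7, 8.1)&One fixed point (Section~\ref{sec:nonlinear})\\
\bottomrule
\end{tabular}
\end{table}

\section{Main propositions and proof of Theorem~\ref*{thm:main}}
We write
\[
 D=\sqrt{-\Delta},\qquad G_0=D^{-2},\qquad \rho=(1+|x|^2)^{\frac12},
 \qquad \langle h_1,h_2\rangle=\int_{\R^5}h_1h_2\,dx .
\]
Theorem~\ref{thm:main} follows from three propositions, proved in
Sections~\ref{sec:geometry}, \ref{sec:linear}--\ref{sec:nonlinear}
and~\ref{sec:obstruction}, respectively.

\begin{proposition}[Stationary geometry]\label{prop:geometry}
There is a sign-changing stationary solution $Q_*$, not radial about any
point, whose conformal orbit has a $C^2$ local chart $q_\xi$,
$\xi\in\R^{15}$, with $q_0=Q_*$ and the following properties.
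\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are $\dot H^1$-orthonormal bases
$K_\xi=(K_{\xi,1},\dots,K_{\xi,m})$ of
$\ker_{\dot H^1}(-\Delta-f'(q_\xi))$ such that, for small $\xi$,
\begin{equation}\label{chart}
 |\partial_\xi^\alpha q_\xi|\lesssim\rho^{-3}\quad(|\alpha|\le2),\qquad
 |\partial_\xi^\alpha K_\xi|\lesssim\rho^{-3}\quad(|\alpha|\le1).
\end{equation}
These functions are continuous in $(\xi,x)$.
\item Let $W=\frac12f''(Q_*)K_0$. For every $c\in\R^m\setminus\{0\}$,
the integral of $c\cdot W$ over some line is negative.
\item For some unit vector $e\in\R^{15}$ and all small $d>0$,
\[
 \dist_{\dot H^1}(q_{de},\Sim\cdot Q_*)\gtrsim d .
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Prescribed paths]\label{prop:path}
There is $\delta>0$ with the following property. Let $0<\eps\le\delta$,
and let $\zeta\in C^2(\R;\R^{15})$ satisfy
\begin{equation}\label{path}
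 \|\zeta\|_\infty\le\delta,\qquad \|\zeta''\|_{L^1}\le\eps^3 .
\end{equation}
Then there are an energy solution $u$ on $\R$ and a free wave $v_L$ with
\[
 \sup_t\|\vec u(t)-(q_{\zeta(t)},0)\|_{\cH}\lesssim\eps,\qquad
 \lim_{t\to\infty}\|\vec u(t)-(q_{\zeta(t)},0)-\vec v_L(t)\|_{\cH}=0 .
\]
\end{proposition}

\begin{proposition}[Limits of the core]\label{prop:limit}
Let $v_L$ be a free wave, and suppose that
$\vec u(t_n)-\vec v_L(t_n)\to(q,0)\ne0$ in $\cH$ for some $t_n\to\infty$.
Then $\vec u(t_n)\rightharpoonup(q,0)$. If \eqref{representation} and
\eqref{orthogonality} hold, then $(q,0)\in\Sim\cdot F_i$ for some $i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 \xi(t)=d\,\sin^2(\vartheta(t))\,e,\qquad
 \vartheta(t)=\tfrac12\log(1+d^6t^2).
\]
Then $\|\xi\|_\infty=d$ and $\|\xi''\|_{L^1}=Cd^4\le d^3$ for small $d$.
Proposition~\ref{prop:path}, with $\zeta=\xi$ and $\eps=d$, gives $u$,
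$v_L$ and (a). Since $\vartheta$ increases to infinity on $[0,\infty)$,
\[
 \Omega=\{q_{se}:0\le s\le d\}.
\]
With Proposition~\ref{prop:geometry}(iii), this proves (b). The function
$\dist_{\dot H^1}(\cdot,\Sim\cdot Q_*)$ is continuous and constant on
similarity classes. It maps the arc $\Omega$ onto an interval of positive
length, which proves (c).

Define $t_n>0$ by $\vartheta(t_n)=n$. The sequence $\sin^2n$ accumulates
at every point of $[0,1]$. Hence each $q\in\Omega$ is the limit of
$q_{\xi(t_n)}$ along a subsequence. If $u$ had a fixed-profile
representation on $t_n$, then by Proposition~\ref{prop:limit} the set
$\Omega$ would meet at most $M$ similarity classes. This contradicts (c)
and proves (d). Finally, $Q_*$ is a weak limit of $u(t_n)$ along a
subsequence. Radial symmetry about a point passes to weak limits, so $u$
is nonradial.
\end{proof}

\section{Stationary geometry}\label{sec:geometry}

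\subsection{The single-node state and its chart}\label{sec:state}
On $\Sph^5\subset\R^3\times\R^3$ we write $y=(y',y'')$ and
$\sin\theta=|y''|^2-|y'|^2$, $|\theta|\le\frac\pi2$. The level
$\theta=\frac\pi2$ is the two-sphere $\Sigma=\{y'=0\}$. In these
coordinates,
\[
 \Delta_{\Sph^5}=4(\partial_\theta^2-2\tan\theta\,\partial_\theta)
 +|y'|^{-2}\Delta'_{\Sph^2}+|y''|^{-2}\Delta''_{\Sph^2}.
\]
If $Y$ is a spherical harmonic of degree $n$ in $y''/|y''|$, then
\begin{equation}\label{polar}
 \Bigl(-\Delta_{\Sph^5}+\frac{15}4\Bigr)\frac{h(\theta)Y}{\cos\theta}
 =-\frac{4Y}{\cos\theta}
 \Bigl(h''+\frac h{16}-\frac{n(n+1)}{2(1+\sin\theta)}h\Bigr).
\end{equation}
Thus, where $\cos\theta\ne0$, the function $U=\phi(\theta)/\cos\theta$
solves $-\Delta_{\Sph^5}U+\frac{15}4U=f(U)$ exactly when
\begin{equation}\label{ode}
 \phi''+\frac\phi{16}+pf(\phi)=0,\qquad p=\frac14(\cos\theta)^{-\frac43}.
\end{equation}

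We minimize the coercive form $\int_0^{\pi/2}(\phi'^2-\phi^2/16)$ on
$H^1_0(0,\frac\pi2)$ under the constraint $\int p|\phi|^{10/3}=1$. The
constraint is weakly continuous, because
$|\phi|\lesssim\|\phi'\|_2(\cos\theta)^{1/2}$. A multiple $\phi$ of a
nonnegative minimizer solves \eqref{ode}. Then
$|\phi''|\lesssim(\cos\theta)^{-1/6}$, so $\phi\in C^1[0,\frac\pi2]$ and
$U$ is bounded. Now \eqref{ode} is a linear equation for $\phi$ with the
bounded coefficient $\frac1{16}+\frac14|U|^{4/3}$. By uniqueness,
\[
 \phi>0\text{ on }(0,\tfrac\pi2),\qquad \phi'(0)>0>\phi'(\tfrac\pi2).
\]
We extend $\phi$ as an odd function. The spheres $\theta=\pm\frac\pi2$
have codimension three, so they are removable for the bounded solution
$U$. By elliptic regularity, $U\in C^3(\Sph^5)$. It is invariant under
$O(3)\times O(3)$, changes sign, vanishes only on $\{\theta=0\}$, and is a
nonzero constant on $\Sigma$.

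Let $\sigma(x)=\rho^{-2}(2x,|x|^2-1)$. The map
\begin{equation}\label{stereo}
 Z\longmapsto(2\rho^{-2})^{\frac32}\,Z\circ\sigma
\end{equation}
is an isometry from $H^1(\Sph^5)$, with the form
$\int(|\nabla Z|^2+\frac{15}4Z^2)$, onto $\dot H^1(\R^5)$. It carries the
stationary equation and its linearization on the sphere to those on
$\R^5$. Let $Q_*$ be the image of $U$. The kernel on the sphere has finite
dimension $m$, and its elements are $C^2$.

A conformal map $\Phi$ acts by
$Z\mapsto|\det D\Phi^{-1}|^{3/10}Z\circ\Phi^{-1}$. The conformal Lie
algebra is $\mathfrak{so}(3)\oplus\mathfrak{so}(3)\oplus\mathfrak m$. Here
$\mathfrak m\cong\R^{15}$ is the sum of three inequivalent irreducible
$O(3)\times O(3)$-modules: the gradient fields of the $y_i'$, those of the
$y_i''$, and the nine rotations mixing $y'$ with $y''$. The elements of
$\mathfrak m$ which annihilate $U$ form a submodule. It does not contain
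the mixed rotations, since $U$ is not constant. It contains neither family
of gradient fields, since each such field generates a conjugate of the
dilation group, which fixes no nonzero element of $\dot H^1$. So this
submodule is zero, and $q_\xi=\exp(\xi)Q_*$, $\xi\in\mathfrak m$, is a
local chart of the orbit. The stabilizer of $Q_*$ has dimension
$6<\dim SO(5)$, so $Q_*$ is not radial about any point.

We choose an orthonormal basis $K_0$ of the kernel and set
$K_\xi=\exp(\xi)K_0$. On the sphere, $q_\xi$ is a $C^2$ function of $\xi$
with values in $C^1$, and $K_\xi$ is a $C^1$ function of $\xi$ with values
in $C^1$. By \eqref{stereo}, this proves
Proposition~\ref{prop:geometry}(i).

\subsection{Line integrals take both signs}
Let $Z$ correspond to $c\cdot K_0$ under \eqref{stereo}, and put
\[
 \psi=2c\cdot W=(2\rho^{-2})^2\bigl(f''(U)Z\bigr)\circ\sigma .
\]
This function is continuous and $O(\rho^{-4})$. Assume that all its line
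integrals are nonnegative. We show that $c=0$. We shall use the Fourier
slice theorem: an integrable function on a plane vanishes if its line
integrals vanish.

Let $\overline Z$ be the average of $Z$ over the rotations of $y'$. It
also belongs to the kernel, and $\overline Z=Z$ on $\Sigma$. Let
$Z_Y(\theta)$ be its coefficient against a spherical harmonic $Y$ of
degree $n$ in $y''/|y''|$. By \eqref{polar}, $h=Z_Y\cos\theta$ satisfies
\begin{equation}\label{mode}
 \ell h=\frac{n(n+1)}{2(1+\sin\theta)}h,\qquad
 h(\pm\tfrac\pi2)=0,\qquad h'(\tfrac\pi2)=-Z_Y(\tfrac\pi2),
\end{equation}
where
\begin{equation}\label{ell}
 \ell=\partial_\theta^2+\tfrac1{16}+\tfrac14f'(U)
     =\partial_\theta^2+\tfrac1{16}+pf'(\phi).
\end{equation}
For $n=0$, Lemma~\ref{lem:radial} gives $h=0$. Hence $\int_\Sigma Z=0$.

The map $\sigma$ sends the plane $\Pi=\{x_1=x_2=x_3=0\}$ onto $\Sigma$
minus the pole, with area element $(2\rho^{-2})^2$. Since $f''(U)$ is
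constant on $\Sigma$,
\[
 \int_\Pi\psi=f''(U|_\Sigma)\int_\Sigma Z=0 .
\]
By Fubini's theorem and the sign assumption, $\psi$ has zero integral over
every line in $\Pi$. Thus $\psi=0$ on $\Pi$, and $Z=0$ on $\Sigma$ because
$U|_\Sigma\ne0$. Now every $h$ in \eqref{mode} has zero Cauchy data at
$\frac\pi2$, and the coefficients of its equation are continuous on
$(-\frac\pi2,\frac\pi2]$. It follows that $\overline Z=0$.

Therefore the average of $\psi$ over the rotations of $(x_1,x_2,x_3)$ is
zero. For a fixed line, the integrals of $\psi$ over its rotated copies
are continuous in the rotation, nonnegative and of mean zero. So all line
integrals of $\psi$ vanish, and $\psi=0$ on every plane. As $U\ne0$ on a
dense set, $Z=0$ and $c=0$. This proves
Proposition~\ref{prop:geometry}(ii).

\subsection{A shape-changing direction}\label{sec:transverse}
The group $\Sim$ has dimension $16$, and its subgroup
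$SO(3)\times SO(2)$ fixes $Q_*$. So the tangent space $\mathcal V$ of
$\Sim\cdot Q_*$ at $Q_*$ has dimension at most $12$. We choose a unit
vector $e$ with $e\cdot\partial_\xi q_0\notin\mathcal V$.

If Proposition~\ref{prop:geometry}(iii) fails, there are $d_n\to0$ and
$\cT_n\in\Sim$ with $\|q_{d_ne}-\cT_nQ_*\|_{\dot H^1}=o(d_n)$. In
particular $\cT_nQ_*\to Q_*$. Approximation by compactly supported
functions shows that
\begin{equation}\label{escape}
 \text{$\cT_n\rightharpoonup0$ as operators on $\cH$ if $\cT_n$ leaves
 every compact subset of $\Sim$.}
\end{equation}
Hence a subsequence of $\cT_n$ converges to an element of the stabilizer
of $Q_*$. We may then write $\cT_nQ_*=\exp(B_n)Q_*$, where $B_n\to0$ in a
fixed complement of the Lie algebra of the stabilizer in that of $\Sim$.
On this complement $\|BQ_*\|_{\dot H^1}\asymp|B|$, and
\[
 d_n\,e\cdot\partial_\xi q_0+o(d_n)=\cT_nQ_*-Q_*=B_nQ_*+o(|B_n|).
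\]
Thus $|B_n|\lesssim d_n$ and
$e\cdot\partial_\xi q_0=\lim d_n^{-1}B_nQ_*\in\mathcal V$, a
contradiction. Proposition~\ref{prop:geometry} is proved.

\section{Linear estimates for the modified equation}\label{sec:linear}

\subsection{Setting}
In Sections~\ref{sec:linear}--\ref{sec:nonlinear} we first choose a large
frequency $\lambda$, put
\[
 \kappa=\lambda^{-2},
\]
and then choose $\delta$ small depending on $\lambda$. Constants $C$ and
those in $\lesssim$ are independent of $\lambda,\delta,\eps,\zeta$.
Constants $C_\lambda$ may depend on $\lambda$. Time integrals are over
$\R$, and $\widehat g(\tau)=\int e^{it\tau}g(t)\,dt$. We fix an even
$\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. Let $P_r$ be the multiplier $\chi(\tau/r)$ in time,
and $k_r$ its convolution kernel.

Let $\zeta$ satisfy \eqref{path}. Its derivative has limits at
$\pm\infty$, which vanish since $\zeta$ is bounded. Integrating by parts,
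we obtain
\begin{equation}\label{velocity}
 \|\zeta'\|_\infty\le\eps^3,\qquad
 \|\zeta'\|_2^2=-\int\zeta\cdot\zeta''\le\eps^3 .
\end{equation}
We use the time-dependent functions
\[
 q=q_{\zeta(t)},\qquad V=f'(q),\qquad K=K_{\zeta(t)},\qquad \nu=VK,
\]
and write $V_*,K_*,\nu_*$ for their values at $\zeta=0$. By
Proposition~\ref{prop:geometry}(i),
\begin{equation}\label{coefficients}
 \begin{gathered}
 G_0\nu=K,\qquad \langle\nu_i,K_j\rangle=\delta_{ij},\qquad
 |V|\lesssim\rho^{-4},\qquad |\nu|\lesssim\rho^{-7},\qquad
 |\nu_t|\lesssim|\zeta'|\rho^{-7},\\
 \rho^3|K-K_*|+\rho^4|V-V_*|+\rho^7|\nu-\nu_*|\lesssim\delta,\\
 \rho^3|q_{tt}|+\rho^7|\partial_t^2f(q)|\lesssim|\zeta''|+|\zeta'|^2 .
 \end{gathered}
\end{equation}

\subsection{Free estimates}\label{sec:free}
Let $X=L^2(\rho^{-3}dx)$ and $X^*=L^2(\rho^3dx)$. We quote the following
facts on $\R^5$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=0.4ex]
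\item\label{F1} Strichartz estimates \cite{KT}: if $2<a,b<\infty$,
$\frac1a+\frac2b\le1$ and $\frac1a+\frac5b=\frac52-s$, then
$\|e^{\pm itD}h\|_{L^a_tL^b_x}\lesssim\|h\|_{\dot H^s}$.
\item\label{F2} For $0\le s\le1$,
$\|e^{\pm itD}h\|_{L^2_tX}\lesssim\|h\|_{\dot H^s}$. The cases $s=0$ and
$s=1$ are the local energy and Morawetz estimates \cite{HWY,FW}. The
others follow by splitting at frequency one.
\item\label{F3} Limiting absorption \cite{Agmon,GM,Jensen}: the resolvent
$G_\tau=(-\Delta-\tau^2)^{-1}$, $\operatorname{Im}\tau>0$, extends to a
norm-continuous family of compact operators $X^*\to X$ on
$\operatorname{Im}\tau\ge0$, with $\|G_\tau\|\lesssim(1+|\tau|)^{-1}$.
\item\label{F4} Absence of positive resonances \cite{Agmon,Kato}: if $V_*$
is real and $O(\rho^{-4})$, $\tau\in\R\setminus\{0\}$, and $h\in X$
satisfies $h=G_\tau V_*h$, then $h=0$.
\end{enumerate}
We measure solutions and sources in the spaces $\cY$ and $\cN$ given by
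\begin{gather*}
 \|w\|_{\cY}=\|w\|_{L^2X}+\|w\|_{L^{7/3}(L^{7/2}\cap L^{14/3})}
 +\|w\|_{L^{7/2}_{t,x}}+\|\nabla_{t,x}w\|_{L^\infty L^2},\\
 \cN=L^2X^*+L^1(L^{7/4}\cap L^2).
\end{gather*}
The norm of $\cN$ is monotone in the absolute value of the function. Let
\[
 RF(t)=\int_{-\infty}^t\frac{\sin((t-s)D)}{D}F(s)\,ds .
\]

\begin{lemma}[Free waves and sources]\label{lem:free}
We have $\|e^{\pm itD}h\|_{\cY}\lesssim\|h\|_{\dot H^{9/14}\cap\dot H^1}$
and $\|RF\|_{\cY}\lesssim\|F\|_{\cN}$. For $F\in\cN$, the function $w=RF$
solves $w_{tt}-\Delta w=F$ with $\vec w\in C(\R;\cH)$, and it differs from
a free wave by $o_{\cH}(1)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The three Strichartz norms in $\cY$ correspond to
$s=\frac9{14},1,\frac{11}{14}$ in \ref{F1}. With \ref{F2}, this gives the
first bound. By the embedding $L^{7/4}\subset\dot H^{-5/14}$ and the dual
of \ref{F2} for $s=0,\frac5{14}$,
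\[
 \Bigl\|\int_Ie^{\mp itD}D^{-1}F(t)\,dt\Bigr\|_{\dot H^{9/14}\cap\dot H^1}
 \lesssim\|\mathbf 1_IF\|_{\cN}
\]
for every interval $I$. The right side tends to zero when $I$ shrinks to a
point or moves to infinity. This yields the convergence of the integral
defining $RF$, the energy bound, continuity and scattering.

For the $L^1_t$ part of $F$, the remaining bounds follow from the first
bound and Minkowski's inequality. For the $L^2X^*$ part, we use the
Christ--Kiselev lemma \cite{CK}: an integral operator bounded from $L^2_t$
to $L^a_t$, $a>2$, stays bounded when its kernel is restricted to $s<t$.
This gives the Strichartz norms. Finally, on $L^2X^*$ the operator $R$ is
the multiplier $G_\tau$ in time, so the $L^2X$ bound follows from \ref{F3}
and Plancherel's theorem.
\end{proof}

Put $H=RG_0$ and $H'=\partial_tH$. Since $(\partial_t^2-\Delta)H=G_0$ and
$-\Delta H=R$,
\begin{equation}\label{R-identity}
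 R=G_0-\partial_tH'.
\end{equation}
The kernel of $G_0$ is $(8\pi^2|x|^3)^{-1}$. Kirchhoff's formula reads
$D^{-1}\sin(tD)=(3t)^{-1}\partial_t\,t^3M_t$, where $M_t$ is the mean over
spheres of radius $t$. By Newton's theorem,
$M_t|x|^{-3}=\max(t,|x|)^{-3}$. Hence $H$ is convolution in $(t,x)$ with
\begin{equation}\label{H-kernel}
 \frac{t}{8\pi^2|x|^3}\,\mathbf 1_{\{0<t<|x|\}} .
\end{equation}
As measures in $t$, this kernel and its time derivative have total
variation $O(|x|^{-1})$ and $O(|x|^{-2})$. By Minkowski's inequality and
$\rho^{-7}*|x|^{-j}\lesssim\rho^{-j}$ for $j=1,2$, we obtain, for
$1\le a\le\infty$,
\begin{equation}\label{H-bounds}
 \begin{aligned}
 \bigl\|\langle\rho^{-7},|HF|\rangle\bigr\|_{L^a_t}
 &\lesssim\int\rho^{-1}\|F(\cdot,x)\|_{L^a_t}\,dx,\\
 \bigl\|\langle\rho^{-7},|H'F|\rangle\bigr\|_{L^a_t}
 &\lesssim\int\rho^{-2}\|F(\cdot,x)\|_{L^a_t}\,dx .
 \end{aligned}
\end{equation}
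By truncation, \eqref{R-identity} holds for every $F\in\cN$ for which the
last integral is finite with $a=1$ or $a=2$. Since $\rho^{-5}\in X^*$,
\begin{equation}\label{H-potential}
 \bigl\|\langle\rho^{-7},|HF|+|H'F|\rangle\bigr\|_{L^2_t}
 \lesssim\|w\|_{L^2X}\qquad\text{if }|F|\le\rho^{-4}|w| .
\end{equation}
The multiplier of $H$ is $\widehat H(\tau)=\tau^{-2}(G_\tau-G_0)$. By
\eqref{H-kernel}, its kernel is continuous in $\tau$ and $O(|x|^{-1})$,
and $\widehat H(0)=G_0^2$.

\subsection{Inversion on the whole time axis}
For $w\in L^2X$ we define
\begin{equation}\label{A}
 \beta[w]=\langle\nu,H(Vw)\rangle\in L^2(\R;\R^m),\qquad
 \cA w=R(Vw)+K\cdot P_{\kappa/2}\beta[w].
\end{equation}
At low frequency, $\beta[w]$ plays the role of the projection
$\langle K,w\rangle$, which is not itself bounded on $X$.

\begin{lemma}[The modified equation]\label{lem:inverse}
For large $\lambda$ and small $\delta$, the operator $I-\cA$ has an
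inverse $\cS$, of norm at most $C_\lambda$ on both $L^2X$ and $\cY$. If
$v\in L^2X$ has its time frequencies in $|\tau|\ge\lambda$, then
\begin{equation}\label{high}
 \|\cS v-v\|_{L^2X}\lesssim\lambda^{-1}\|v\|_{L^2X}.
\end{equation}
\end{lemma}
\begin{proof}
For $\zeta=0$, the operator $\cA=\cA_*$ is the multiplier
\[
 A(\tau)h=G_\tau V_*h+\chi(2\tau/\kappa)\,K_*\cdot b,\qquad
 b=\langle\nu_*,\widehat H(\tau)V_*h\rangle .
\]
By \ref{F3}, $A(\tau)$ is compact on $X$, is norm continuous in
$\tau\in\R$, and has norm $\lesssim|\tau|^{-1}$ for $|\tau|\ge1$.

Suppose that $h=A(\tau)h$. We pair with $\nu_*$ and use
$G_\tau=G_0+\tau^2\widehat H(\tau)$ and
$\langle\nu_*,G_0V_*h\rangle=\langle\nu_*,h\rangle$. The result is
\[
 \bigl(\tau^2+\chi(2\tau/\kappa)\bigr)b=0 .
\]
Thus $b=0$ and $h=G_\tau V_*h$. If $\tau\ne0$, then $h=0$ by \ref{F4}. If
$\tau=0$, then $V_*h\in X^*\subset L^{10/7}$, so $h\in\dot H^1$ is a
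combination of the $K_{*,i}\in L^2$. In this case
$0=b=\langle G_0\nu_*,G_0V_*h\rangle=\langle K_*,h\rangle$, and again
$h=0$.

By the Fredholm alternative, $I-A(\tau)$ is invertible for every real
$\tau$. The inverse is continuous in $\tau$ and equals $I+O(|\tau|^{-1})$
for large $|\tau|$. By Plancherel's theorem, $I-\cA_*$ is invertible on
$L^2X$ and its inverse satisfies \eqref{high}.

By \eqref{coefficients}, \eqref{H-potential} and Lemma~\ref{lem:free},
$\cA-\cA_*$ has norm $\lesssim\delta$ on $L^2X$. So $\cS$ exists and
differs from $(I-\cA_*)^{-1}$ by at most $C_\lambda\delta\le\lambda^{-1}$.
Finally, $\cA$ maps $L^2X$ boundedly into $\cY$. For the second term of
\eqref{A}, this follows from \eqref{chart}, \eqref{velocity} and the
boundedness of $P_{\kappa/2}\colon L^2\to L^2\cap W^{1,\infty}$. The
identity $\cS=I+\cA\cS$ gives the bound on $\cY$.
\end{proof}

\section{Radiation beams and quadratic controls}\label{sec:beams}
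The admissible forces are
\[
 \cG=\bigl\{g\in L^1(\R;\R^m):\|g\|_{L^1}\le\eps^2,\
 \supp\widehat g\subset[-\kappa,\kappa]\bigr\}.
\]
Since $g=P_{2\kappa}g$, the set $\cG$ is bounded in $L^2\cap L^\infty$, and
$\|g'\|_{L^1}\lesssim\kappa\eps^2$. It is convex, and it is closed in $L^2$
by Fatou's lemma.

\begin{lemma}[Realization of a force]\label{lem:control}
For large $\lambda$, there is a map $g\mapsto v_g$ from $\cG$ to real free
waves with time frequencies in $|\tau|\ge\lambda$ such that
\begin{equation}\label{control}
 \begin{gathered}
 \|v_g\|_{L^2X}\lesssim\eps,\qquad \|v_g\|_{\cY}\le C_\lambda\eps,\\
 \bigl\|P_\kappa\bigl(\langle W,v_g^2\rangle-g\bigr)\bigr\|_{L^1}
 \lesssim\lambda^{-\frac12}\eps^2 .
 \end{gathered}
\end{equation}
It is weakly sequentially continuous from $L^2$ to $L^2X$.
\end{lemma}
\begin{proof}
\emph{Profiles.} Given $\omega\in\Sph^4$, write $x=y+s\omega$ with
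$y\perp\omega$. A \emph{profile} is a function $B(x)=B(y)$, for some
$\omega$, whose Fourier transform $\widehat B$ on $\omega^\perp$ lies in
$C_c^\infty$. Set
\[
 j(B)=\frac12\int_{\R^5}W|B|^2\,dx
 =\frac12\int_{\omega^\perp}|B(y)|^2\int_\R W(y+s\omega)\,ds\,dy\in\R^m .
\]
The inner integral is bounded and continuous in $y$, and $|B|^2$ can
approximate any point mass. By Proposition~\ref{prop:geometry}(ii), the
convex cone generated by the $j(B)$ lies in no half-space
$\{c\cdot j\ge0\}$, $c\ne0$. So it is all of $\R^m$. We fix finitely many
profiles $B_1,B_2,\dots$, with directions $\omega_k$, divided into $2m$
groups labeled $(i,\pm)$. We choose them so that the sum of $j(B_k)$ over
the group $(i,\pm)$ is $\pm$ the $i$th coordinate vector.

\emph{Amplitudes.} For $k$ in the group $(i,\pm)$, put
\[
 a_k=\sqrt{\max(\pm g_i,0)},\qquad b_k=P_{1/\lambda}a_k .
\]
Then $\sum_ka_k^2\,j(B_k)=g$ and $\|b_k\|_2\le\|a_k\|_2\le\eps$. Since
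$|\sqrt r-\sqrt{r'}|^2\le|r-r'|$,
\[
 \|a_k(\cdot-h)-a_k\|_2^2\le\|g(\cdot-h)-g\|_{L^1}\lesssim\kappa|h|\eps^2 .
\]
Integrating the square root of this bound against $|k_{1/\lambda}(h)|$, we
obtain
\begin{equation}\label{smoothing}
 \|a_k-b_k\|_2\lesssim(\kappa\lambda)^{\frac12}\eps=\lambda^{-\frac12}\eps .
\end{equation}

\emph{Waves.} Let $\lambda_k=\lambda+k$. In the coordinates
$x=y+s\omega_k$, we define
\begin{gather*}
 E_{k,\tau}(x)=\frac1{(2\pi)^4}\int_{\omega_k^\perp}
 e^{iy\cdot\eta+is\sqrt{\tau^2-|\eta|^2}}\,\widehat B_k(\eta)\,d\eta,\\
 v_k(t)=\frac1{2\pi}\int e^{-it\tau}\,\widehat b_k(\tau-\lambda_k)
 E_{k,\tau}\,d\tau,\qquad v_g=\operatorname{Re}\sum_kv_k .
\end{gather*}
Only $|\tau-\lambda_k|\le\lambda^{-1}$ contributes. The substitution
$(\eta,\tau)\mapsto\eta+\sqrt{\tau^2-|\eta|^2}\,\omega_k$ has Jacobian
comparable to one. It shows that $v_k=e^{-itD}h_k$, where
$\|h_k\|_2\lesssim\|b_k\|_2$ and the frequencies of $h_k$ have size
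comparable to $\lambda$. Lemma~\ref{lem:free} gives
$\|v_g\|_{\cY}\le C_\lambda\eps$.

On the supports, $|\sqrt{\tau^2-|\eta|^2}-\lambda_k|\lesssim\lambda^{-1}$.
By Plancherel's theorem in $y$,
\[
 \|E_{k,\tau}-e^{i\lambda_ks}B_k\|_X^2
 \lesssim\int_\R(1+|s|)^{-3}\min(1,|s|/\lambda)^2\,ds\lesssim\lambda^{-1}.
\]
By Plancherel's theorem in $t$, the function
\[
 v^\flat=\operatorname{Re}\sum_kb_k(t)\,e^{i\lambda_k(\omega_k\cdot x-t)}B_k(x)
\]
satisfies $\|v_g-v^\flat\|_{L^2X}\lesssim\lambda^{-1/2}\eps$. Also
$\|v^\flat\|_{L^2X}\lesssim\eps$, since $B_k\in X$. This proves the first
bound in \eqref{control}. In $(v^\flat)^2$, all terms other than
$\frac12b_k^2|B_k|^2$ have time frequencies $|\tau|\ge1-2/\lambda>\kappa$.
Hence
\[
 P_\kappa\bigl(\langle W,(v^\flat)^2\rangle-g\bigr)
 =P_\kappa\sum_k(b_k^2-a_k^2)\,j(B_k).
\]
The last bound in \eqref{control} now follows from \eqref{smoothing},
$|W|\lesssim\rho^{-4}$ and the Cauchy--Schwarz inequality.

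\emph{Continuity.} Weak $L^2$ convergence in $\cG$ implies pointwise
convergence, because $g=k_{2\kappa}*g$. The $a_k$ then converge pointwise
and are bounded in $L^2$, so they converge weakly. The map from $(a_k)$ to
$v_g$ is linear and bounded into $L^2X$.
\end{proof}

\section{The nonlinear equation along a prescribed path}\label{sec:nonlinear}
We prove Proposition~\ref{prop:path}. The function $u=q+w$ solves
\eqref{nlw} if
\begin{equation}\label{w-equation}
 w_{tt}-\Delta w=Vw+N-q_{tt},\qquad N=N(w)=f(q+w)-f(q)-Vw .
\end{equation}
Since $f''$ is $\frac13$-H\"older continuous and $f''(0)=0$,
\begin{equation}\label{taylor}
 |N-\tfrac12f''(q)w^2|\lesssim|w|^{\frac73},\qquad
 |N|\lesssim\rho^{-1}w^2+|w|^{\frac73}
 \lesssim\eps\rho^{-4}|w|+\eps^{-\frac13}|w|^{\frac73}.
\end{equation}
The last step is Young's inequality for
$\rho^{-1}w^2=(\eps\rho^{-4}|w|)^{1/4}(\eps^{-1/3}|w|^{7/3})^{3/4}$.

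\subsection{The feedback map}
Let $\cZ$ be the set of real $z$ with $\|z\|_{\cY}\le\eps^{3/2}$. It is
bounded, closed and convex in $L^2X$. For $(g,z)\in\cG\times\cZ$ we set
\[
 v=v_g,\qquad w=\cS v+z,\qquad N=N(w).
\]
The force on the zero modes is
\begin{equation}\label{force}
 \begin{aligned}
 \cF&=\langle K,N\rangle-\partial_t\langle\nu,H'N\rangle+\cE,\\
 \cE&=\langle\nu,v\rangle-\langle\nu,Rq_{tt}\rangle
 +\partial_t\langle\nu_t,H(Vw)\rangle+\langle\nu_t,H'(Vw+N)\rangle .
 \end{aligned}
\end{equation}
This expression arises in \eqref{beta-equation} below. We define
\begin{equation}\label{map}
 g^+=P_\kappa(g-\cF),\qquad z^+=\cS R(N-q_{tt}).
\end{equation}

\begin{lemma}[Invariance]\label{lem:invariance}
For large $\lambda$ and small $\delta$, we have
$(g^+,z^+)\in\cG\times\cZ$.
\end{lemma}
\begin{proof}
We take $\delta\le\lambda^{-2}$. By Lemmas~\ref{lem:inverse}
and~\ref{lem:control},
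\begin{equation}\label{w-bounds}
 \|w\|_{\cY}\le C_\lambda\eps,\qquad \|w\|_{L^2X}\lesssim\eps,\qquad
 \|w-v\|_{L^2X}\lesssim\lambda^{-1}\eps .
\end{equation}
The norm of $\cY$ controls $|w|^{7/3}$ in $L^1(L^{3/2}\cap L^2)$. Also
$\rho^{-3}\in L^{7/4}\cap L^2$ and $\rho^{-2}\in L^3$. Hence
\eqref{velocity}, \eqref{coefficients} and \eqref{taylor} give
\begin{equation}\label{N-bounds}
 \|N\|_{\cN}+\|q_{tt}\|_{\cN}\le C_\lambda\eps^2,\qquad
 \iint\rho^{-2}|N|\le C\eps^2+C_\lambda\eps^{\frac73}\lesssim\eps^2 .
\end{equation}
In particular, $\|z^+\|_{\cY}\le C_\lambda\eps^2\le\eps^{3/2}$.

We now estimate the three parts of $\cF$. By \eqref{coefficients} and
\eqref{taylor},
\[
 |KN-Ww^2|\lesssim\delta^{\frac13}\rho^{-4}w^2+\rho^{-3}|w|^{\frac73}.
\]
With \eqref{w-bounds}, \eqref{control} and $\eps\le\delta$, this yields
\begin{equation}\label{main-force}
 \|P_\kappa(\langle K,N\rangle-g)\|_{L^1}
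 \le\bigl(C\lambda^{-\frac12}+C_\lambda\delta^{\frac13}\bigr)\eps^2 .
\end{equation}
The operator $P_\kappa\partial_t$ has norm $\lesssim\kappa$ on $L^1$. By
\eqref{H-bounds} and \eqref{N-bounds},
\begin{equation}\label{derivative-force}
 \|P_\kappa\partial_t\langle\nu,H'N\rangle\|_{L^1}\lesssim\kappa\eps^2 .
\end{equation}
Each term of $P_\kappa\cE$ is small because the path is slow. Since
$P_\kappa v=0$,
\[
 P_\kappa\langle\nu,v\rangle(t)
 =\int k_\kappa(h)\,\langle\nu(t-h)-\nu(t),v(t-h)\rangle\,dh .
\]
Its $L^1$ norm is at most $C_\lambda\|\zeta'\|_2\|v\|_{L^2X}$. Next,
$q=G_0f(q)$ gives $Rq_{tt}=H\partial_t^2f(q)$. By \eqref{coefficients} and
\eqref{H-bounds},
\[
 \|\langle\nu,Rq_{tt}\rangle\|_{L^1}
 \lesssim\|\zeta''\|_{L^1}+\|\zeta'\|_2^2 .
\]
By \eqref{H-potential}, both $\langle\nu_t,H(Vw)\rangle$ and
$\langle\nu_t,H'(Vw)\rangle$ have $L^1$ norm
$\lesssim\|\zeta'\|_2\|w\|_{L^2X}$. By \eqref{H-bounds} and
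\eqref{N-bounds},
$\|\langle\nu_t,H'N\rangle\|_{L^1}\lesssim\|\zeta'\|_\infty\eps^2$. In view
of \eqref{velocity}, we conclude that
$\|P_\kappa\cE\|_{L^1}\le C_\lambda\eps^{5/2}$.

Adding this to \eqref{main-force} and \eqref{derivative-force}, we obtain
\[
 \|g^+\|_{L^1}\le\bigl(C\lambda^{-\frac12}+C_\lambda\delta^{\frac13}\bigr)\eps^2 .
\]
We fix $\lambda$, and then $\delta$, so that the bracket is at most one.
The function $g^+$ is real and has its frequencies in $[-\kappa,\kappa]$,
so $g^+\in\cG$.
\end{proof}

From now on $\lambda$ and $\delta$ are fixed.

\begin{lemma}[Continuity]\label{lem:continuity}
The map \eqref{map} is weakly sequentially continuous on
$\cG\times\cZ\subset L^2\times L^2X$.
\end{lemma}
\begin{proof}
Let $(g_n,z_n)\rightharpoonup(g,z)$. By Lemmas~\ref{lem:inverse}
and~\ref{lem:control}, $v_n\rightharpoonup v$ and $w_n\rightharpoonup w$ in
$L^2X$. The $w_n$ are bounded in $\cY$, hence in $H^1_{\rm loc}(\R^6)$. By
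Rellich's theorem they converge in $L^{7/3}_{\rm loc}(\R^6)$, so
$N(w_n)\to N(w)$ in $L^1_{\rm loc}$. By \eqref{taylor}, the $N(w_n)$ are
bounded in the reflexive space
\[
 \mathcal B=L^2X^*+L^{3/2}_{t,x}.
\]
Therefore $N(w_n)\rightharpoonup N(w)$ in $\mathcal B$.

Since $\rho^{-2}\in X\cap L^3$, the second bound in \eqref{H-bounds}, with
$a=2$ and $a=\frac32$, shows that
\[
 F\longmapsto\langle K,F\rangle,\quad\langle\nu,H'F\rangle,\quad
 \langle\nu_t,H'F\rangle
\]
are bounded maps from $\mathcal B$ to $L^2_t+L^{3/2}_t$. The other terms of
$\cF$ are independent of $(g,z)$, or are bounded linear functions of
$(v,w)$ with values in $L^2_t$, or a time derivative of such a function.
Hence $g_n^+\to g^+$ pointwise. In the same way, for
$\varphi\in C_c^\infty(\R^6)$, the functional
\[
 \iint\varphi\,RF=\iint(G_0\varphi)F+\iint\varphi_t\,H'F
\]
is bounded on $\mathcal B$. So $RN(w_n)\to RN(w)$ in distributions. The
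sequences $g_n^+$ and $RN(w_n)$ are bounded in $L^2$ and $L^2X$, so they
converge weakly in these spaces. Applying $\cS$, we obtain
$z_n^+\rightharpoonup z^+$.
\end{proof}

\subsection{The exact solution and its radiation}
The Schauder--Tychonoff theorem states, in particular, that a weakly
sequentially continuous self-map of a nonempty bounded closed convex subset
of a separable Hilbert space has a fixed point. Let $(g,z)$ be a fixed
point of \eqref{map}, and put $\beta=\beta[w]$. The equation $z=z^+$ says
that
\begin{equation}\label{modified}
 w=v+R(Vw+N-q_{tt})+K\cdot P_{\kappa/2}\beta .
\end{equation}
The equation $g=g^+$ says that $P_\kappa\cF=P_\kappa g-g$, and hence
\begin{equation}\label{no-force}
 \widehat\cF=0\quad\text{on }\{|\tau|<\tfrac\kappa2\}.
\end{equation}

We show that the last term of \eqref{modified} vanishes. For $F=Vw$ and
$F=N$, the identity \eqref{R-identity} gives, in distributions,
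\[
 \langle\nu,RF\rangle=\langle K,F\rangle
 -\partial_t\langle\nu,H'F\rangle+\langle\nu_t,H'F\rangle .
\]
Moreover,
\[
 \langle K,Vw\rangle=\langle\nu,w\rangle,\qquad
 \langle\nu,H'(Vw)\rangle=\beta'-\langle\nu_t,H(Vw)\rangle .
\]
We pair \eqref{modified} with $\nu$ and use
$\langle\nu_i,K_j\rangle=\delta_{ij}$. The terms $\langle\nu,w\rangle$
cancel, and what remains is
\begin{equation}\label{beta-equation}
 \beta''-P_{\kappa/2}\beta=\cF .
\end{equation}
By \eqref{no-force},
$(\tau^2+\chi(2\tau/\kappa))\widehat\beta=0$ for $|\tau|<\frac\kappa2$.
Thus $\widehat\beta=0$ there, and $P_{\kappa/2}\beta=0$.

We have proved that $w=v+RF$ with $F=Vw+N-q_{tt}\in\cN$. By
Lemma~\ref{lem:free}, $w$ solves \eqref{w-equation},
$\vec w\in C(\R;\cH)$, and $\vec w(t)-\vec v_L(t)\to0$ in $\cH$ as
$t\to\infty$ for some free wave $v_L$. The function $u=q+w$ solves
\eqref{nlw} in distributions, with $\vec u\in C(\R;\cH)$ and
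$u\in L^{7/3}_{\rm loc}L^{14/3}$. Then $f(u)\in L^1_{\rm loc}L^2$, and
Duhamel's formula holds by uniqueness for the linear wave equation. Finally,
\[
 \|\vec w(t)\|_{\cH}\le C_\lambda\eps,\qquad
 \|q_t(t)\|_2\lesssim|\zeta'(t)|\le\eps^3,\qquad \zeta'(t)\to0 .
\]
This proves Proposition~\ref{prop:path}.

\section{The fixed-profile obstruction}\label{sec:obstruction}
\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By the Riemann--Lebesgue lemma, every free wave tends weakly to zero in
$\cH$ as $t\to\infty$. Hence $\vec u(t_n)\rightharpoonup(q,0)$. If
\eqref{representation} holds, we pass to a subsequence on which $J_n$ and
the indices $i(j,n)=i(j)$ are constant, and each $\cT_{j,n}$ either
converges in $\Sim$ or leaves every compact set. Then
\[
 \sum_j\cT_{j,n}F_{i(j)}\rightharpoonup(q,0).
\]
By \eqref{orthogonality}, at most one sequence $\cT_{j,n}$ converges. By
\eqref{escape}, the other terms tend weakly to zero. Since $q\ne0$, exactly
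one sequence converges, say to $\cT$, and $(q,0)=\cT F_{i(j)}$.
\end{proof}

\appendix
\section{The invariant kernel of the single-node state}\label{app}
Let $\phi$ be the profile of Section~\ref{sec:state} and $\ell$ the
operator \eqref{ell}. Its coefficient is even and continuous on
$[-\frac\pi2,\frac\pi2]$. The function $\phi=U\cos\theta$ is $C^3$ there.

\begin{lemma}\label{lem:radial}
If $\ell h=0$ on $[-\frac\pi2,\frac\pi2]$ and $h(\pm\frac\pi2)=0$, then
$h=0$.
\end{lemma}
\begin{proof}
Taking even and odd parts, we may suppose that $h\ne0$ and
$h(0)h'(0)=0$. We work on $[0,\frac\pi2]$. Since $\phi$ is a multiple of a
constrained minimizer, the form of $-\ell$ is nonnegative on a hyperplane
of $H_0^1(0,\frac\pi2)$. It is negative at $\phi$, because
\[
 \ell\phi=\tfrac43\,p\phi^{\frac73}.
\]
So $-\ell$ has exactly one negative Dirichlet eigenvalue. By Sturm's
oscillation theorem, $h$ has exactly one zero $\theta_0$ in
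$(0,\frac\pi2)$. We choose the sign so that $h<0$ on $(0,\theta_0)$ and
$h>0$ on $(\theta_0,\frac\pi2)$.

For a smooth function $\gamma$, let $z=\gamma\phi'-\frac12\gamma'\phi$.
Differentiating \eqref{ode} and using $p'=\frac43p\tan\theta$, we find
\[
 \ell z=-\bigl(\tfrac12\gamma'''+\tfrac18\gamma'\bigr)\phi
 -\tfrac43(2\gamma'+\gamma\tan\theta)\,p\phi^{\frac73}.
\]
We take $\gamma=\sqrt2\cos\frac\theta2-1$. The first term vanishes, and
$\cos\theta=\gamma(\gamma+2)$ gives
\[
 \ell z=\tfrac43\,\Theta\,p\phi^{\frac73},\qquad
 \Theta(\theta)=\frac{\sqrt2\sin\frac\theta2}{1+\sqrt2\cos\frac\theta2}.
\]
The function $\Theta$ increases strictly from $\Theta(0)=0$. Thus, for
$\psi=z-\Theta(\theta_0)\phi$, the function $\ell\psi$ has the same sign as
$h$ on $(0,\frac\pi2)$. Since
$\gamma(\frac\pi2)=\gamma'(0)=\phi(0)=\phi''(0)=0$ and $\phi(\frac\pi2)=0$,
\[
 \psi(\tfrac\pi2)=0,\qquad \psi(0)=\gamma(0)\phi'(0),\qquad
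 \psi'(0)=-\Theta(\theta_0)\phi'(0).
\]
Green's identity now gives
\[
 0<\int_0^{\pi/2}h\,\ell\psi\,d\theta
 =\phi'(0)\bigl[\gamma(0)h'(0)+\Theta(\theta_0)h(0)\bigr].
\]
The numbers $\phi'(0)$, $\gamma(0)$ and $\Theta(\theta_0)$ are positive. But
$h<0$ to the right of zero and $h(0)h'(0)=0$, so $h(0)\le0$ and
$h'(0)\le0$. This is a contradiction.
\end{proof}

\section*{AI disclosure}
This paper was written by an AI system, Claude. It is independent of the
authors of \cite{CHS}, to whom Theorem~\ref{thm:main} is due.

\end{document}
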